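\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\K{{\mathcal K}}
\def\U{{\mathcal U}}
\def\dist{{\rm dist}}
\def\fh{f_{\rm hom}}
\numberwithin{equation}{section}

\title{The optimal convergence exponent in the homogenization\\ of non-convex convolution-type functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We prove quantitative homogenization theorems for scalar convolution-type energies with $p$-growth and bounded range of interaction, in periodic media and in random media depending locally on independent variables. The densities are only measurable: no convexity, continuity or smallness is assumed. In every dimension $d\ge2$ the homogenization formula on a cube of side $R$ has an error $O(R^{-\alpha})$ for all $\alpha<1/2$, with overwhelming probability. The exponent $1/2$ cannot be improved, even for a homogeneous double-well energy. We deduce an algebraic error estimate for Dirichlet problems on Lipschitz domains. The main tool is an approximate Jensen inequality satisfied by all such energies.

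\section{Introduction}
This paper concerns the speed at which the {\em convolution-type functionals}
\begin{equation}\label{i1}
\frac1{\e^d}\int_{\Omega\times\Omega}f\Bigl(\frac x\e,\frac{y-x}\e,\frac{u(y)-u(x)}\e\Bigr)dx\,dy
\end{equation}
approach their homogenized limit. Alicandro, Ansini, Braides, Piatnitski and Tribuzio \cite{AABPT} have shown that, if $f$ has $p$-growth in the last variable and is periodic or stationary ergodic in the first one, then these energies $\Gamma$-converge to $\int_\Omega\fh(Du)\,dx$. The limit density is
\begin{equation}\label{i2}
\fh(M)=\lim_{R\to+\infty}\nu(Q_R,M),
\end{equation}
where $\nu(Q_R,M)$ is the least energy per unit volume on a cube of side $R$, for $\e=1$ and an affine boundary datum of slope $M$. The quadratic random case had been treated by Braides and Piatnitski \cite{BP}, and lattice versions are found in \cite{AC,ACG}.

A main feature of that theory is that $f$ need not be convex. For local integrals of scalar functions non-convexity disappears on relaxation, but this is not so for \eqref{i1}. If, e.g., the density is $||z|-1|^p$ for interactions of length less than $1$, then its convex envelope vanishes on constant functions, while $\fh(0)>0$, since three real numbers cannot be at mutual distance $1$. Energies \eqref{i1} thus include frustrated systems, whose ground states can be intricate already in one dimension (see \cite{BCST} in a discrete setting). In general \eqref{i2} is the only available description of $\fh$, and the subadditivity argument behind it does not tell how large $R$ must be.

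Error estimates in nonlinear stochastic homogenization have been based on uniform convexity or monotonicity. Armstrong and Smart \cite{AS} obtained an algebraic rate for uniformly convex integrals of quadratic growth. Optimal rates for monotone operators are due to Fischer and Neukamm \cite{FN} and to Clozeau and Gloria \cite{CG}, and rates for the surface tension of uniformly convex lattice models are proved in \cite{D,AD}. Neukamm and Sch\"affner \cite{NS} treat periodic non-convex elastic energies under small loads, by reduction to a convex problem. In the non-local setting we mention the estimates for linear periodic equations in \cite{PSSZ,KNW}. We know of no earlier rate in \eqref{i2} for general non-convex densities.

\medskip
We prove that for scalar $u$ the growth conditions alone imply an algebraic rate, and we determine the best exponent. Let $d\ge2$, let the interactions have bounded range, and let the medium be periodic, or depend locally on independent random variables. Our central result (Theorem \ref{main}) is that, {\em for every $\alpha<1/2$},
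\begin{equation}\label{i3}
\PP\Bigl(|\nu(Q_R,M)-\fh(M)|>C(1+|M|^p)R^{-\alpha}\Bigr)\le C\exp(-R^c),
\end{equation}
with constants depending only on $\alpha$, the dimension and the growth conditions. Conversely (Theorem \ref{sharp}), there is a deterministic, homogeneous and continuous double-well interaction for which
\begin{equation}\label{i4}
\nu(Q_R,0)-\fh(0)\ge cR^{-1/2}.
\end{equation}
As an application (Theorem \ref{dir}), the infima of Dirichlet problems for \eqref{i1} converge at an algebraic rate in $\e$. We do not decide the endpoint $\alpha=1/2$, and our method does not apply to vector-valued $u$.

The proof rests on three ingredients. The first one is a substitute for convexity. Given $u$ and $v$, we follow alternately the increments of $u$ and of $v$, switching along level sets of $v-u$ which are repeated with period $h$. The resulting function is within distance $h$ of a convex combination of $u$ and $v$, and only a fraction of order $1/h$ of the interactions meets a switch. For affine functions this is the classical zig-zag construction; exchanging two fields along level sets of their difference is also the idea of Sheffield's cluster swapping \cite{S}.

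The second ingredient allows us to apply this construction to the translates of a minimizer, although the medium is not translation invariant. Up to an error $h$ there are few possible shapes for a minimizer. By Talagrand's inequality \cite{T}, one deterministic shape and all its translates can then be realized at almost minimal cost in the same medium. Their average is flat, which gives test functions on smaller cubes. Counting shapes against concentration is familiar from first-passage percolation (see e.g.\ \cite{A}).

With a Meyers estimate, these two arguments give \eqref{i3} for a small $\alpha$. To reach $1/2$ we need to control the increments in $L^{2p}$, and this is the third ingredient. We prove a $W^{1,2p}$ bound for minimizers of any convex autonomous integral with $p$-growth, and transfer it to the non-local energies by a compactness argument in the spirit of Avellaneda and Lin \cite{AL} and Caffarelli and Peral \cite{CP}.

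\smallskip
The paper is organized as follows. Section \ref{setting} fixes the hypotheses and recalls what we use from \cite{AABPT}. Section \ref{prelim} collects estimates for almost minimizers. In Section \ref{averaging} we prove the averaging principle. Section \ref{rate} contains the proofs of \eqref{i3} and \eqref{i4}, and Section \ref{bvp} deals with Dirichlet problems.

\section{Notation and setting of the problem}\label{setting}
We write $Q_R=(0,R)^d$. A {\em lattice cube} is a set $y+Q_R$ with $y\in\ZZ^d$ and $R\in\NN$, and it is a {\em cell} if $R=1$. If $Q$ is a cube, $tQ$ is the concentric cube with side multiplied by $t$. The $t$-neighbourhood of a set $A$ in the maximum norm is $A^t$, and $(g)_A$ is the mean of $g$ on $A$. We set $D_\xi u(x)=u(x+\xi)-u(x)$ and $q'=q/(q-1)$. All functions $u$ are real valued.

\subsection{Assumptions}
Fix $d\ge2$, $p>1$, $r_0\in(0,1]$ and $c_0,C_0>0$. Let $\mathcal F$ be the class of Borel functions $f:\rr^d\times\rr^d\times\rr\to[0,+\infty)$ such that
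\begin{equation}\tag{H1}
c_0(|z|^p-1)\chi_{B_{r_0}}(\xi)\le f(x,\xi,z)\le C_0(|z|^p+1)\chi_{B_1}(\xi).
\end{equation}
A {\em medium} is a random element $f=f(\omega)$ of $\mathcal F$ of the form
\begin{equation}\tag{H2}
f(\omega)(x,\xi,z)={\tt f}\bigl((\omega_{j+i})_{i\in\{-1,0,1\}^d},\,x-j,\,\xi,\,z\bigr),\qquad j=\lfloor x\rfloor,
\end{equation}
where $(\omega_j)_{j\in\ZZ^d}$ are i.i.d.\ with values in a standard Borel space and ${\tt f}$ is a Borel function.

The letters $C,c$ denote positive constants depending only on $d,p,r_0,c_0,C_0$ and on the exponents chosen in the statement at hand. They never depend on the medium. An event holds {\em with overwhelming probability in $R$} if its probability is at least $1-C\exp(-R^c)$.

\begin{remark}[scope and scaling]\label{scaling}
Periodic densities correspond to ${\tt f}$ independent of $\omega$. Random checkerboards and local functions of a Poisson process are also included. Any bounded ranges of interaction and of dependence on $\omega$ reduce to those above by a dilation. Moreover, if $\Lambda\ge1$ then
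$f^\Lambda(x,\xi,z)=\Lambda^{-p}f(x,\xi,\Lambda z)$ satisfies (H1) and (H2) with the same constants.
\end{remark}

\subsection{The energies}
Following \cite{AABPT}, we set
$$
F_\e(u,A)=\int_{B_1}\int_{A\cap(A-\e\xi)}f\Bigl(\frac x\e,\xi,\frac{u(x+\e\xi)-u(x)}\e\Bigr)dx\,d\xi
$$
and, for a cube $Q$ and $M\in\rr^d$,
$$
\nu(Q,M)=\frac1{|Q|}\inf\bigl\{F_1(u,Q):\ u\in L^p(Q),\ u(x)=M\cdot x\hbox{ if }\dist(x,\partial Q)<1\bigr\}.
$$
We use the following results (\cite[Theorems 5.1, 6.1, 8.3 and Proposition 5.10]{AABPT}), recalling that quasiconvexity is convexity in the scalar case. To apply the stochastic theorem one makes the medium $\rr^d$-stationary by an independent uniform shift.

\begin{theorem}[\cite{AABPT}]\label{known}
{\rm(a)} Let $\Omega$ be a bounded Lipschitz open set, $f_k\in\mathcal F$ and $\e_k\to0$. Along a subsequence, for all Lipschitz open $A\subset\Omega$, the functionals $F_{\e_k}(\cdot,A)$ with densities $f_k$ $\Gamma$-converge in $L^p$ to $\int_Af_0(x,Du)\,dx$, with domain $W^{1,p}(A)$. Here $f_0$ is a Carath\'eodory function, convex and with two-sided $p$-growth in the second variable. If $A\Subset\Omega$, the infima with an affine datum imposed within distance $\e_k$ of $\partial A$ converge to the corresponding Dirichlet minimum of the limit.

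{\rm(b)} For every medium the limit \eqref{i2} exists almost surely and defines a deterministic convex function $\fh$, which is the density of the $\Gamma$-limit of $F_\e$.
\end{theorem}

By (H1) all the functions $\fh$ belong to the class $\mathcal G$ of non-negative convex $g$ satisfying $c_1|M|^p-C_1\le g(M)\le C_1(1+|M|^p)$, for suitable fixed $c_1,C_1$. Tiling a large cube by translates of $Q_R$ gives
\begin{equation}\label{subadd}
\fh(M)\le\EE\,\nu(Q_R,M)+C(1+|M|^p)R^{-1},
\end{equation}
because an interaction joining two tiles has both ends in the affine layers.

It is convenient to work with the additive set functions
$$
E(u,A)=\int_A\int_{B_1}f(x,\xi,D_\xi u)\,d\xi\,dx,\qquad
G_q(u,A)=\int_A\Bigl(1+\int_{B_1}|D_\xi u|^{pq}d\xi\Bigr)dx,\quad 1\le q\le2 .
$$
We write $G=G_1$ and call $\gamma_u$ its density. The function $e_u\ge1$ equals, on each cell, the mean of $\gamma_u$ on that cell.

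\subsection{Periodic problems}
Given an integer $S\ge4$, the {\em $S$-periodic medium} is obtained by extending $(\omega_j)_{j\in\{0,\dots,S-1\}^d}$ periodically. Its law is invariant under integer translations, and on a lattice cube of side at most $S-2$ it coincides with the law of the original medium. For a fixed $M$ with $|M|\le1$ we set
$$
\U_S=\{u\in L^p_{\rm loc}(\rr^d):\ u-M\cdot x\hbox{ is $S\ZZ^d$-periodic}\},\qquad \tau_yu(x)=u(x+y)-M\cdot y.
$$
We identify $Q_S$ with the torus, and $\|g\|_s=(|g|^s)_{Q_S}^{1/s}$ is the {\em normalized} norm.

\begin{definition}[almost minimizers]
A function $u$ is an {\em almost minimizer in} a bounded set $U$ if $E(u,U^1)\le E(v,U^1)+1$ whenever $v=u$ outside $U$. It is an {\em almost minimizer in $\U_S$} if $u\in\U_S$ and $E(u,Q_S)\le\inf_{\U_S}E(\cdot,Q_S)+1$.
\end{definition}

An almost minimizer in $\U_S$ is an almost minimizer in every cube of side at most $S-2$. Infima of our energies over Borel sets of functions have analytic strict sublevel sets in $\omega$. They are therefore measurable for the completed probability, which we always use.

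\section{Estimates for almost minimizers}\label{prelim}
\subsection{Poincar\'e inequalities and cut-off functions}
Fix an even mollifier $\varrho\in C_c^\infty(B_{1/2})$ and set $\bar u=u*\varrho$. Since $\int\varrho=1$ and $\int D\varrho=0$, we have the pointwise bound
\begin{equation}\label{moll}
|u-\bar u|^{s}+|D\bar u|^{s}\le C\int_{B_1}|D_\xi u|^{s}d\xi,\qquad 1\le s\le 2p.
\end{equation}
We apply the Poincar\'e and Sobolev--Poincar\'e inequalities to $\bar u$. If $Q$ is a cube or a ball of diameter $r\ge1/2$ and $\kappa=\max\{1/p,d/(d+p)\}<1$, we get
\begin{align}
\inf_{b\in\rr}\int_Q|u-b|^{pq}dx&\le Cr^{pq}G_q(u,Q),\label{poi}\\
\inf_{b\in\rr}(|u-b|^p)_Q&\le C(\gamma_u)_Q+Cr^p(\gamma_u^\kappa)_Q^{1/\kappa}.\label{sob}
\end{align}
By (H1), splitting $\xi$ into $\lceil1/r_0\rceil$ equal steps for the second inequality,
\begin{equation}\label{equiv}
E(u,A)\le CG(u,A),\qquad G(u,A)\le C\bigl(E(u,A^1)+|A^1|\bigr).
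\end{equation}
If $0\le\eta\le1$ is Lipschitz and $|\xi|<1$, then
\begin{equation}\label{leib}
|D_\xi(u+\eta(v-u))|\le|D_\xi u|+|D_\xi v|+{\rm Lip}(\eta)|u-v|.
\end{equation}

In particular, given $w$, a lattice cube $Q$ of side $R$, an affine function $P$ and $\ell\ge1$, set
\begin{equation}\label{cut}
w^Q=P+\eta(w-P),\qquad\eta(x)=\min\bigl\{1,\ell^{-1}(\dist(x,\rr^d\setminus Q)-1)^+\bigr\}.
\end{equation}
Up to a constant, $w^Q$ is admissible for $\nu(Q,DP)$. The layer $\Sigma_Q=\{x\in Q:\dist(x,\partial Q)<\ell+2\}$ meets at most $C\ell R^{d-1}$ cells, and
\begin{equation}\label{cut2}
D_\xi w^Q=D_\xi w\ \hbox{ on }Q\setminus\Sigma_Q,\qquad |D_\xi w^Q|\le|D_\xi w|+|DP|+\ell^{-1}|w-P|\ \hbox{ on }\Sigma_Q.
\end{equation}

The next lemma is De Giorgi's slicing argument.

\begin{lemma}\label{comp}
Let $u$ be an almost minimizer in $U$, let $Q$ be a cube, $n\in\NN$ and $\ell\ge4n$. If $v=u$ on $Q^\ell\setminus U$, then
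$$
E(u,Q)\le E(v,Q^\ell)+\frac Cn\bigl(G(u,Q^\ell)+G(v,Q^\ell)\bigr)+C\Bigl(\frac n\ell\Bigr)^p\int_{Q^\ell\setminus Q}|u-v|^pdx+1.
$$
\end{lemma}
\begin{proof}
Divide $Q^\ell\setminus Q$ into $n$ frames of width $\ell/n$. Choose one, $Q^b\setminus Q^a$, carrying at most the fraction $1/n$ of $G(u,\cdot)+G(v,\cdot)$. Let $\eta=1$ on $Q^{a+1}$ and $\eta=0$ outside $Q^{b-1}$, with ${\rm Lip}(\eta)\le2n/\ell$. For $w=u+\eta(v-u)$ we have $E(u,Q^b)\le E(w,Q^b)+1$ and $E(w,Q^a)=E(v,Q^a)$. On the frame we use \eqref{leib}.
\end{proof}

\subsection{A Meyers estimate}
We first remove oscillations below the unit scale.

\begin{lemma}\label{trunc}
For every $u\in\U_S$ there is $\tilde u\in\U_S$ such that $E(\tilde u,Q_S)\le E(u,Q_S)$, $|\tilde u-u|\le|u-\bar u|$ and
$G_q(\tilde u,Q_S)\le CS^d\|e_u\|_q^q$ for $1\le q\le2$.
\end{lemma}
\begin{proof}
Set $\lambda(x)=G(u,B_2(x))\ge c$. By \eqref{poi} on $B_2(x)$,
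\begin{equation}\label{tr1}
\int_{B_2(x)}|u(y)-\bar u(x)|^pdy+\sup_{y\in B_1(x)}|\bar u(y)-\bar u(x)|^p\le C\lambda(x).
\end{equation}
Let $W=\{|u-\bar u|^p>H\lambda\}$, with $H$ a large constant. Set $\tilde u=\bar u$ on $W$ and $\tilde u=u$ elsewhere. Only interactions with an end in $W$ change. By (H1) and \eqref{tr1} their energy for $u$ is at least $(cH-C)\int_{W\cap Q_S}\lambda$. For $\tilde u$ it is at most
$$
2C_0\int_{W\cap Q_S}\int_{B_1}\bigl(1+|\tilde u(x+\xi)-\bar u(x)|^p\bigr)d\xi\,dx\le C\int_{W\cap Q_S}\lambda,
$$
with $C$ independent of $H$, since at each point $\tilde u$ equals $u$ or $\bar u$. So the energy does not increase if $H$ is large. Finally $|\tilde u-\bar u|^p\le H\lambda$, and \eqref{tr1} gives $|D_\xi\tilde u(x)|^p\le CG(u,B_3(x))$ for $|\xi|<1$. The last claim follows.
\end{proof}

\begin{proposition}\label{meyers}
There is $q_0\in(1,2]$ such that $\|e_u\|_{q_0}\le C$ for every $S$, every $\omega$ and every almost minimizer $u$ in $\U_S$.
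\end{proposition}
\begin{proof}
Comparison with $M\cdot x$ and \eqref{equiv} give $\|e_u\|_1\le C$. Let $Q$ be a cube of side $r$ with $32n\le r\le S/4$. We have $\int_Qe_u\le G(u,Q^1)\le C(E(u,Q^2)+r^d)$. Apply Lemma \ref{comp} to $Q^2$, with $\ell=r/8$ and $v$ the best constant in \eqref{sob} on $Q^{2+\ell}$. Using Jensen's inequality on each cell and $e_u\ge1$, we obtain
\begin{equation}\label{rh}
(e_u)_Q\le\frac Cn(e_u)_{2Q}+C\Bigl(\frac nr\Bigr)^p(e_u)_{2Q}+Cn^p(e_u^\kappa)_{2Q}^{1/\kappa}.
\end{equation}
Given $\theta>0$, choose $n$ and then $r_1$ so that the first two coefficients add up to at most $\theta$ when $r\ge r_1$. If $r<r_1$, each cell meeting $Q$ fills a fixed fraction of $2Q$, so that $(e_u)_Q\le C(r_1)(e_u^\kappa)_{2Q}^{1/\kappa}$. Hence
$$
(e_u)_Q\le\theta(e_u)_{2Q}+C(\theta)(e_u^\kappa)_{2Q}^{1/\kappa}
$$
for all cubes of side at most $S/4$. For $\theta$ small, the Gehring--Giaquinta--Modica lemma \cite[Ch.~V, Proposition 1.1]{Gia} states that this implies $(e_u^{q_0})_Q\le C(e_u)_{2Q}^{q_0}$ on cubes of side $S/8$, for some $q_0>1$.
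\end{proof}

\section{An averaging principle}\label{averaging}
In this section we show that a function of low energy can be replaced, at a small cost, by one close to an average of its translates. We fix $q\in(1,2]$ and work in the $S$-periodic medium. The sets $A,A'$ are Borel subsets of the torus.

\subsection{A Jensen inequality for non-convex energies}
\begin{lemma}\label{jensen}
Fix $\omega$, $h\ge1$ and $k\ge1$. Let $u_1,\dots,u_n\in\U_S$, $n\le2^k$, satisfy $G_q(u_i,Q_S)\le KS^d$, and let $\pi_i>0$ with $\sum_i\pi_i=1$. Then there is $w\in\U_S$ such that $|w-\sum_i\pi_iu_i|\le kh$ and
$$
E(w,A)+h^{1-q}G_q(w,Q_S)\le\sum_i\pi_iE(u_i,A)+CkKh^{1-q}S^d.
$$
\end{lemma}
\begin{proof}
\emph{Step 1.} Consider two functions $u,v$ with weights $1-\theta,\theta$. Let $\chi$ be the characteristic function of $[0,\theta h)+h\ZZ$. For $t$ uniformly distributed in $[0,h)$ set
$$
T_t(s)=\theta s+\int_0^{s+t}(\chi-\theta),\qquad w=u+T_t(v-u).
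$$
Then $w\in\U_S$ and $|w-(1-\theta)u-\theta v|\le h$. Since $T_t'=\chi(\cdot+t)$, for fixed $x,\xi$ we have
$$
D_\xi w=(1-\vartheta)D_\xi u+\vartheta D_\xi v,
$$
where $\vartheta\in[0,1]$ is the mean of $\chi(\cdot+t)$ on the interval with ends $(v-u)(x)$ and $(v-u)(x+\xi)$, or its value there if the ends coincide.

Denote by ${\bf E}$ the expectation in $t$. We have ${\bf E}\vartheta=\theta$. Hence
\begin{equation}\label{j1}
{\bf E}|D_\xi w|^{pq}\le(1-\theta)|D_\xi u|^{pq}+\theta|D_\xi v|^{pq},
\end{equation}
and the events $\vartheta=1$ and $\vartheta=0$ have probabilities at most $\theta$ and $1-\theta$. If $0<\vartheta<1$, the interval contains a jump of $\chi(\cdot+t)$. This has probability at most
$$
\min\{1,2|D_\xi(v-u)|/h\}\le(2|D_\xi(v-u)|/h)^{q-1}.
$$
Since $f\ge0$ and $p+q-1\le pq$, (H1) yields
\begin{equation}\label{j2}
{\bf E}f(x,\xi,D_\xi w)\le(1-\theta)f(x,\xi,D_\xi u)+\theta f(x,\xi,D_\xi v)+Ch^{1-q}\bigl(1+|D_\xi u|^{pq}+|D_\xi v|^{pq}\bigr).
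\end{equation}

\emph{Step 2.} We claim that there is a random $w$ with $|w-\sum_i\pi_iu_i|\le kh$ and
$$
{\bf E}G_q(w,Q_S)\le KS^d,\qquad {\bf E}E(w,A)\le\sum_i\pi_iE(u_i,A)+CkKh^{1-q}S^d.
$$
This is trivial for $n=1$. Otherwise split the functions into two groups of at most $2^{k-1}$ elements and argue by induction on each group, with normalized weights. Combine the two results by Step 1, with an independent $t$, and integrate \eqref{j1} and \eqref{j2}. This proves the claim, and a suitable realization of $w$ satisfies the statement.
\end{proof}

\subsection{Concentration and averages of translates}
We recall Talagrand's inequality \cite[Theorem 4.1.1]{T}. For a subset $B$ of a finite product probability space, let $d_T(\omega,B)$ be the Euclidean distance from the origin to the convex hull of the vectors $(\chi_{\{\omega_j\ne\omega'_j\}})_j$, $\omega'\in B$. Then $\PP(B)\,\PP(d_T(\cdot,B)^2\ge4t)\le e^{-t}$.

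\begin{lemma}\label{conc}
Let $\K$ be a non-empty deterministic Borel set of functions with $G_q(u,A)\le b$, and let $Z=\inf_\K E(\cdot,A)$. Then for all $a\in\rr$ and $t>0$
$$
\PP(Z\le a)\ \PP\bigl(Z\ge a+Cb^{1/q}t^{1/q'}\bigr)\le e^{-t}.
$$
\end{lemma}
\begin{proof}
Let $B=\{Z\ge a'\}\ne\emptyset$ and $u\in\K$. Set $\beta_j=CG(u,A\cap(j+Q_1)^1)$, so that $\sum_j\beta_j^q\le Cb$ by H\"older's inequality. By (H1) and (H2), for every $\omega$ and every $\omega'\in B$,
$$
a'\le E(\omega')(u,A)\le E(\omega)(u,A)+\sum_j\beta_j\chi_{\{\omega_j\ne\omega_j'\}}.
$$
The inequality persists for the vector $s$ of the convex hull with $|s|=d_T(\omega,B)$. As $0\le s_j\le1$ and $q'\ge2$, we have $\sum_j\beta_js_j\le(Cb)^{1/q}|s|^{2/q'}$. Minimizing in $u$,
$$
a'\le Z(\omega)+(Cb)^{1/q}d_T(\omega,B)^{2/q'}.
$$
It remains to choose $a'=a+(Cb)^{1/q}(4t)^{1/q'}$.
\end{proof}

\begin{proposition}\label{aver}
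Let $1\le h\le S$, $K\ge1$, and set
\begin{equation}\label{dl}
\ell=h\log S,\qquad\delta=Kh^{1-q}\log S.
\end{equation}
Let $(\pi_y)$ be a probability on $\ZZ^d/S\ZZ^d$ such that $A'+y\subset A$ whenever $\pi_y>0$. Let $\K\subset\U_S$ be a deterministic Borel set on which $G_q(\cdot,Q_S)\le KS^d$, and suppose that
$$
\PP\bigl(\inf\nolimits_\K E(\cdot,A)<aS^d\bigr)\ge\exp(-(S/h)^d).
$$
Then there is a deterministic $u_*\in\K$ such that, with probability at least $1/2$, some $w\in\U_S$ satisfies
\begin{equation}\label{av}
\Bigl\|w-\sum_y\pi_y\tau_yu_*\Bigr\|_{pq}\le CK^{1/pq}\ell,\qquad E(w,A')+h^{1-q}G_q(w,Q_S)\le(a+C\delta)S^d.
\end{equation}
\end{proposition}
\begin{proof}
Divide $Q_S$ into $\lceil S/h\rceil^d$ equal cubes. For $u\in\K$ subtract from $u-M\cdot x$ its mean on $Q_S$, take the means of the result on these cubes, and round them to multiples of $K^{1/pq}$. By \eqref{poi} on $Q_S$, each rounded mean takes at most $CS^{d+1}$ values. This divides $\K$ into at most $\exp(C(S/h)^d\log S)$ Borel classes. By \eqref{poi} on the small cubes, two elements $u,v$ of one class satisfy
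\begin{equation}\label{class}
\inf_{b\in\rr}\|u-v-b\|_{pq}\le CK^{1/pq}h.
\end{equation}

For some class $\K_*$, the variable $Z=\inf_{\K_*}E(\cdot,A)$ is less than $aS^d$ with probability at least $\exp(-C(S/h)^d\log S)$. Fix $u_*\in\K_*$. We apply Lemma \ref{conc} with $b=KS^d$ and $t=C'(S/h)^d\log S$, where $C'$ is large. Since $d\ge2\ge q$, we have $d/q'\ge q-1$, and therefore $b^{1/q}t^{1/q'}\le C\delta S^d$. We get
$$
\PP\bigl(Z\ge(a+C\delta)S^d\bigr)\le\tfrac12S^{-d}.
$$
For each $y$, the variable $\inf_{u\in\K_*}E(\tau_yu,A-y)$ has the same law as $Z$. Hence, with probability at least $1/2$, for every $y$ with $\pi_y>0$ there is $u_y\in\tau_y\K_*$ such that $E(u_y,A')\le(a+C\delta)S^d$. After adding constants, \eqref{class} gives $\|u_y-\tau_yu_*\|_{pq}\le CK^{1/pq}h$. We conclude by Lemma \ref{jensen}, with $k=\lceil d\log_2S\rceil$.
\end{proof}

\section{The error in the homogenization formula}\label{rate}
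We can now state the main theorem.

\begin{theorem}\label{main}
Let $d\ge2$, $p>1$ and $0<\alpha<1/2$. There are $C,c>0$ such that, for every medium satisfying {\rm(H1)} and {\rm(H2)}, every $M\in\rr^d$ and every $R\in\NN$,
\begin{equation}\label{mainest}
\PP\Bigl(|\nu(Q_R,M)-\fh(M)|>C(1+|M|^p)R^{-\alpha}\Bigr)\le C\exp(-R^c).
\end{equation}
In particular, if $f$ is periodic then $|\nu(Q_R,M)-\fh(M)|\le C(1+|M|^p)R^{-\alpha}$.
\end{theorem}

The proof is given in Subsection \ref{proofmain}. We first show that integrability of almost minimizers gives a rate, and then that any rate improves the integrability.

\subsection{From integrability to a rate}
\begin{proposition}\label{cond}
Let $q\in(1,2]$ and $\sigma\ge0$. Suppose that for every medium and $|M|\le1$, with overwhelming probability in $S$, all almost minimizers in $\U_S$ satisfy $\|e_u\|_q^q\le CS^\sigma$. Then \eqref{mainest} holds whenever $0<\alpha<(q-1)/2-2\sigma$.
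\end{proposition}
\begin{proof}
By Remark \ref{scaling} with $\Lambda=|M|$ we may suppose that $|M|\le1$. Then $0\le\nu\le C$, and we may also suppose that $R$ is large. Set
$$
K=CS^\sigma,\qquad \K_S=\{u\in\U_S:G_q(u,Q_S)\le KS^d\},\qquad Z_S=S^{-d}\inf\nolimits_{\K_S}E(\cdot,Q_S).
$$
By Lemma \ref{trunc}, if $C$ is large then $\K_S$ contains $M\cdot x$ and, with overwhelming probability, an almost minimizer. Let $a_S\in[0,C]$ be a median of $Z_S$. We take
$$
R+2\le S\le R^2+2,\qquad h=\sqrt R,
$$
and $\ell,\delta$ as in \eqref{dl}. Then $K\ell/R\le\delta\le R^{-\alpha}$.

\emph{Step 1: upper bound.} Apply Proposition \ref{aver} to $\K_S$, with $A=A'=Q_S$, uniform weights and $a=a_S+\delta$. The average of the translates of $\bar u_*-M\cdot x$ is $\ZZ^d$-periodic. By \eqref{moll} and Poincar\'e's inequality on a cell, $\sum_y\pi_y\tau_yu_*$ is thus within distance $CK^{1/pq}$ of an affine function $P$ of slope $M$. Hence, with probability at least $1/2$, there is $w$ such that
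$$
\|w-P\|_{pq}\le CK^{1/pq}\ell,\qquad\widetilde E(w,Q_S)\le(a_S+C\delta)S^d,\qquad\hbox{where }\widetilde E=E+h^{1-q}G_q.
$$
In particular $G(w,Q_S)+h^{1-q}G_q(w,Q_S)\le CS^d$.

Consider the $S^d$ lattice cubes $Q$ of side $R$ in the torus, and the functions $w^Q$ in \eqref{cut}. Almost every point belongs to exactly $R^d$ of these cubes and to at most $C\ell R^{d-1}$ of the layers $\Sigma_Q$. By \eqref{cut2},
$$
\frac1{S^dR^d}\sum_Q\widetilde E(w^Q,Q)\le a_S+C\delta+CK\frac\ell R\le a_S+C\delta.
$$
So for some $Q$ we have $E(w^Q,Q)\le(a_S+C\delta)R^d$ and $G_q(w^Q,Q)\le b:=Ch^{q-1}R^d$.

Let $Z$ be the infimum of $R^{-d}E(v,Q_R)$ among the functions admissible for $\nu(Q_R,M)$, extended by $M\cdot x$, which satisfy $G_q(v,Q_R)\le b$. Then $\nu(Q_R,M)\le Z$, and by stationarity
$\PP(Z\le a_S+C\delta)\ge\frac12S^{-d}$. We use Lemma \ref{conc} with $t=\sqrt R$. Since
$R^{-d}b^{1/q}t^{1/q'}=R^{(1-d)/q'}\le\delta$, we obtain
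\begin{equation}\label{up}
\PP\bigl(\nu(Q_R,M)>a_S+CR^{-\alpha}\bigr)\le2S^de^{-\sqrt R}.
\end{equation}
As $S\ge R+2$, the law of $\nu(Q_R,M)$ here is the same as in the original medium.

\emph{Step 2: lower bound.} Let $S=R+2$. A function admissible for $\nu(Q_R,M)$, extended by $M\cdot x$ to $Q_S$, defines an element of $\U_S$ with additional energy at most $CR^{d-1}$. Hence $Z_S\le\nu(Q_R,M)+C/R$ whenever $\K_S$ contains an almost minimizer. Lemma \ref{conc} with $t=\sqrt R$ gives $\PP(Z_S\le a_S-C\delta)\le2e^{-\sqrt R}$. Therefore
\begin{equation}\label{low}
\PP\bigl(\nu(Q_R,M)<a_{R+2}-CR^{-\alpha}\bigr)\le C\exp(-R^c).
\end{equation}

\emph{Step 3: conclusion.} By \eqref{low} and \eqref{up} with $S=R+2$, we have $|\nu(Q_R,M)-a_{R+2}|\le CR^{-\alpha}$ with overwhelming probability, and hence also in expectation. Thus $a_{R+2}\to\fh(M)$, and \eqref{subadd} gives $\fh(M)\le a_{R+2}+CR^{-\alpha}$. By \eqref{low} and \eqref{up} with $S=R^2+2$,
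$$
a_{R+2}\le a_{R^2+2}+CR^{-\alpha}.
$$
Summing along $R,R^2,R^4,\dots$ we get $a_{R+2}\le\fh(M)+CR^{-\alpha}$, and \eqref{mainest} follows.
\end{proof}

From Proposition \ref{meyers} we deduce a first rate.

\begin{corollary}\label{first}
Estimate \eqref{mainest} holds with $\alpha=(q_0-1)/4$.
\end{corollary}

\subsection{From a rate to integrability}
The function $\fh$ need be neither smooth nor strictly convex. The following lemma requires neither property. Identity \eqref{stress} below is classical in the regularity theory of the stress field (see e.g.\ \cite{CM}); we test it with a concave function of the solution.

\begin{lemma}\label{2p}
Let $g\in\mathcal G$, and let $v$ be a local minimizer of $\int g(Dv)\,dx$ in $3Q_1$ with $\int_{3Q_1}|Dv|^pdx\le b$. Then $\int_{2Q_1}|Dv|^{2p}dx\le C(b)$.
\end{lemma}
\begin{proof}
In this proof constants may depend on $b$. Let $v$ have mean zero, and let $B$ be a ball of radius $1/4$ centred in $2Q_1$. By De Giorgi's theorem for minima \cite[Ch.~7]{Giu}, $v$ is H\"older continuous in $B$ and $|v|\le H\le C$ there.

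\emph{Step 1: regularization.} There are smooth convex $g_k$ such that $|g_k(M)-g(M)|\le k^{-1}(1+|M|^p)$ and the eigenvalues of $D^2g_k(M)$ are comparable to $(1+|M|)^{p-2}$, with constants depending on $k$. Indeed, average $g(TM+m)$ against a smooth probability density in $(T,m)\in\rr^{d\times d}\times\rr^d$ supported near $(I,0)$. This mollifies $g$ at a scale proportional to $1+|M|$, and gives the upper bound. Then add a small multiple of $(1+|M|^2)^{p/2}$.

Let $v_k$ minimize $\int_B(g_k(Dw)+k^{-1/2}|w-v|^2)dx$ on $v+W^{1,p}_0(B)$. Subtracting the null Lagrangian $Dg_k(0)\cdot Dw$ and truncating, we see that $|v_k|\le H$. The minimality of $v_k$ and of $v$ gives $\int_B|Dv_k|^p\le C$ and $\int_B|v_k-v|^2\le Ck^{-1/2}$ for large $k$. Moreover
$$
X=Dg_k(Dv_k)\quad\hbox{satisfies}\quad{\rm div}X=\mu:=2k^{-1/2}(v_k-v).
$$
Since $\mu$ is bounded and $v$ is H\"older continuous, $v_k\in C^2(B)$ by the regularity theory for non-degenerate quasilinear equations \cite[Ch.~4]{LU}.

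\emph{Step 2: a uniform bound.} The matrix $DX$ is the product of a positive definite and a symmetric matrix, so that ${\rm tr}((DX)^2)\ge0$. For $0\le\zeta\in C^2_c(B)$, integration by parts (after mollifying $X$) gives
\begin{equation}\label{stress}
0\le\int_B\zeta\,{\rm tr}((DX)^2)=\int_B\bigl(D^2\zeta\,X\cdot X+2\mu X\cdot D\zeta+\zeta\mu^2\bigr).
\end{equation}
Take $\zeta=\eta(H^2-v_k^2)$ with $0\le\eta\in C^2_c(B)$. Write $Y=X\cdot Dv_k$ and $W=g_k(Dv_k)$. Since $D^2v_k\,X=DW$,
$$
D^2\zeta\,X\cdot X=(H^2-v_k^2)D^2\eta\,X\cdot X-4v_kY\,X\cdot D\eta-2\eta Y^2-2\eta v_kX\cdot DW.
$$
The integral of the last term is $2\int_BW(\eta Y+v_kX\cdot D\eta+\eta v_k\mu)$. With $V=1+|Dv_k|$, we have $|X|\le CV^{p-1}$ and $|Y|+|W|\le CV^p$. Hence
\begin{equation}\label{st2}
\int_B\eta\,Y(Y-W)\le C\int_B\bigl(|D^2\eta|V^{2p-2}+|D\eta|V^{2p-1}+\eta V^p\bigr).
\end{equation}
By convexity $Y\ge W-g_k(0)\ge cV^p-C$. In particular $|X|\ge cV^{p-1}$ for large $V$. Denoting by $g_k^*$ the conjugate function, we also have $Y-W=g_k^*(X)\ge c|X|^{p'}-C$. Thus $Y(Y-W)\ge cV^{2p}-C$, uniformly for large $k$.

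Choose $\eta=\chi^{2p}$, with $\chi$ a smooth cut-off function equal to $1$ on the concentric ball of radius $1/8$. By Young's inequality, \eqref{st2} gives $\int_B\chi^{2p}V^{2p}\le C$. We let $k\to+\infty$ and cover $2Q_1$ by such balls.
\end{proof}

We transfer this bound to the non-local energies, one scale at a time. Set $\Phi(u,Q)=(\gamma_u)_{3Q}$.

\begin{lemma}\label{step}
There is a constant $C_*$ such that for every power of two $n\ge4$ there is $k\in\NN$, with $2^k\ge n$, having the following property. Let $f\in\mathcal F$, $g\in\mathcal G$, and let $Q$ be a lattice cube whose side $r\ge2^k$ is a power of two. Suppose that
\begin{equation}\label{good}
|\nu(Q'',N)-g(N)|\le2^{-k}
\end{equation}
for all lattice cubes $Q''\subset3Q$ of side at least $2^{-k}r$ and all $N\in2^{-k}\ZZ^d$ with $|N|\le k$. If $u$ is an almost minimizer in $3Q$ and $\Phi(u,Q)\le2$, then
$$
n^{-d}\sum_{Q'}\Phi(u,Q')^2\le C_*,
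$$
where $Q'$ ranges over the subdivision of $Q$ into $n^d$ equal cubes.
\end{lemma}
\begin{proof}
Fix $n$, and let $f_k,g_k,r_k,u_k$ satisfy the hypotheses with $k\to+\infty$. Arguing by contradiction, it suffices to bound the upper limit of the sums, along a subsequence, by a constant independent of $n$ and of the sequence. We may suppose that $Q=Q_{r_k}$. Set $\e_k=1/r_k$ and $v_k(x)=\e_ku_k(x/\e_k)$.

We pass to a subsequence such that $g_k\to g\in\mathcal G$ locally uniformly and Theorem \ref{known}(a) holds on $\Omega=5Q_1$. By \eqref{moll} and Rellich's theorem we may also suppose that, up to constants, $v_k\to v$ in $L^p(3Q_1)$, with $\int_{3Q_1}|Dv|^p\le C$.

\emph{Step 1: $f_0=g$ on $3Q_1$.} Let $A\subset3Q_1$ be a dyadic cube and $N$ a vector with dyadic rational coordinates. By \eqref{good}, the minimum of $\int_Af_0(x,Dw)$ with boundary datum $N\cdot x$ is $|A|g(N)$. Hence $\int_Af_0(x,N)\ge|A|g(N)$. Joining the minimizers on finer and finer dyadic subdivisions of $A$, we obtain functions converging to $N\cdot x$ with energy $|A|g(N)$. Lower semicontinuity gives the opposite inequality. Since $A$ and $N$ are arbitrary, the claim follows.

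\emph{Step 2: passage to the limit.} Let $A\Subset A'\Subset3Q_1$ be concentric cubes, and let $v'\in W^{1,p}(3Q_1)$ equal $v$ outside $A$. Apply Lemma \ref{comp} on $A/\e_k$ to $u_k$ and to a rescaled recovery sequence for $v'$ on $A'$, with $\ell=\dist(A,\partial A')/(2\e_k)$. After multiplication by $\e_k^d$, the terms containing $G$ are bounded by \eqref{equiv}, and the integral over the frame tends to $0$. Letting first $k$ and then the number of slices tend to infinity, we get
\begin{equation}\label{en}
\limsup_k\e_k^dE(u_k,A/\e_k)\le\int_{A'}g(Dv')\,dx.
\end{equation}
By $\Gamma$-convergence the left-hand side is at least $\int_Ag(Dv)$. Shrinking $A'$ to $A$, we find that $v$ is a local minimizer.

Now take $v'=v$. By \eqref{en} and \eqref{equiv}, each cube $A$ of the subdivision of $Q_1$ satisfies
$$
\limsup_k\Phi(u_k,A/\e_k)\le C(1+|Dv|^p)_{4A}.
$$
The cubes $4A$ lie in $2Q_1$ and have bounded overlap. By Jensen's inequality the upper limit of the sums is at most $C\int_{2Q_1}(1+|Dv|^{2p})$, and Lemma \ref{2p} concludes the proof.
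\end{proof}

\begin{theorem}\label{high}
Let $0<\sigma<1$ and $|M|\le1$. With overwhelming probability in $S$, every almost minimizer $u$ in $\U_S$ satisfies $\|e_u\|_2^2\le CS^\sigma$.
\end{theorem}
\begin{proof}
Set $s=\sigma/(d+1)$. Choose $n$ with $4^pC_*\le n^s$, and the corresponding $k$ in Lemma \ref{step}. We may suppose that $S$ is large. By Corollary \ref{first} and a union bound, with overwhelming probability
$$
|\nu(Q'',\Lambda N)-\fh(\Lambda N)|\le2^{-k}\Lambda^p
$$
for all lattice cubes $Q''$ of the torus with side between $2^{-k}S^s$ and $S-2$, all $N$ as in \eqref{good}, and all powers of two $\Lambda\in[1,S^{d+1}]$. We work on this event.

Let $Q$ be a lattice cube whose side is a power of two in $[S^s,S/4]$. Since $\|e_u\|_1\le C$, we have $1\le\Phi(u,Q)\le CS^d$. Hence one of the above $\Lambda$ satisfies $\Phi(u,Q)\le\Lambda^p\le2^p\Phi(u,Q)$. Lemma \ref{step} applies to $f^\Lambda$, $g=\Lambda^{-p}\fh(\Lambda\,\cdot)$ and $u/\Lambda$. It gives
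$$
n^{-d}\sum_{Q'}\Phi(u,Q')^2\le C_*\Lambda^{2p}\le n^s\Phi(u,Q)^2.
$$
Cover $Q_S$, up to a null set, by $8^d$ lattice cubes whose side is a power of two in $(S/8,S/4]$. On these cubes $\Phi\le C$. Iterate the inequality until the side is less than $S^s$. The number $i$ of steps satisfies $n^i\le S$, so the mean of $\Phi^2$ over the final cubes is at most $CS^s$. On a final cube $Q$,
$$
(e_u^2)_Q\le|Q|\,(e_u)_Q^2\le CS^{ds}\Phi(u,Q)^2,
$$
and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Given $\alpha<1/2$, choose $\sigma>0$ with $\alpha<1/2-2\sigma$. By Theorem \ref{high} the hypothesis of Proposition \ref{cond} holds with $q=2$, and we obtain \eqref{mainest}. In the periodic case the event in \eqref{mainest} is deterministic, so it is empty for large $R$. Bounded values of $R$ are covered by increasing $C$. \qed

\subsection{Optimality of the exponent}
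The following example is a non-local relative of the two-well model of Kohn and M\"uller \cite{KM}. It satisfies (H1) with $r_0=1$ and constants depending on $p$.

\begin{theorem}\label{sharp}
Let $d\ge2$, $p>1$ and
$$
f(x,\xi,z)=\chi_{B_1}(\xi)\Bigl(\bigl||z|-|\xi_1|\bigr|+\bigl||z|-|\xi_1|\bigr|^p\Bigr).
$$
Then $\fh(0)=0$ and $\nu(Q_R,0)\ge cR^{-1/2}$ for all $R\ge2$.
\end{theorem}
\begin{proof}
The functions $\pm x_1$ have zero energy. Hence $\fh(\pm e_1)=0$, and $\fh(0)=0$ by convexity. Let $u$ be admissible for $\nu(Q_R,0)$, extended by $0$, and set $F=F_1(u,Q_R)$ and $Q'=(1/2,R-1/2)^d$. Note that $\bar u\in C^\infty_c(Q')$.

For $x\in Q'$ let $B=B_{1/2}(x)$ and
$$
t(y,y')=\bigl||u(y)-u(y')|-|y_1-y_1'|\bigr|,\qquad\Delta(x)=\int_{B\times B}t(y,y')\,dy\,dy'.
$$
Then $\int_{Q'}\Delta\le CF$. By averaging, we can choose $a,b\in B$ with $a_1-b_1\ge1/4$ such that $\vartheta(y)=t(a,b)+t(a,y)+t(b,y)$ satisfies $\int_B\vartheta\le C\Delta(x)$. Let $s\in\{-1,1\}$ be such that $s(u(a)-u(b))\ge0$, and set $z=b_1+s(u(y)-u(b))$ for $y\in B$. The numbers $|z-a_1|$ and $|z-b_1|$ differ from $|y_1-a_1|$ and $|y_1-b_1|$, respectively, by at most $\vartheta(y)$.

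It follows that $|z-y_1|\le C\vartheta(y)$. This is the triangle inequality if $\vartheta(y)\ge1$, and otherwise it follows from
$$
2(a_1-b_1)(z-y_1)=\bigl[(z-b_1)^2-(y_1-b_1)^2\bigr]-\bigl[(z-a_1)^2-(y_1-a_1)^2\bigr].
$$
Thus, up to a constant, $u$ is within distance $C\Delta(x)$ of $sy_1$ in $L^1(B)$, and so
$|D\bar u(x)-se_1|+|D^2\bar u(x)|\le C\Delta(x)$. Integrating,
$$
\int|\partial_1\bar u|\ge(R-1)^d-CF,\qquad\int|\partial_1^2\bar u|\le CF,\qquad\int|\bar u|\le R\int|\partial_2\bar u|\le CRF.
$$
By Taylor's formula $\int|\partial_1\bar u|\le2h^{-1}\int|\bar u|+h\int|\partial_1^2\bar u|$ for every $h>0$. With $h=\sqrt R$ we obtain $(R-1)^d\le C\sqrt R\,F$.
\end{proof}

\section{Application to Dirichlet problems}\label{bvp}
Let $\Omega$ be a bounded Lipschitz open set and $\varphi:\rr^d\to\rr$ a Lipschitz function. We call $u\in L^p(\Omega)$ {\em admissible} if $u=\varphi$ where $\dist(x,\partial\Omega)<\e$, and we set
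$$
m_\e=\inf\{F_\e(u,\Omega):u\hbox{ admissible}\},\qquad m=\min\Bigl\{\int_\Omega\fh(Dv)\,dx:v\in\varphi+W^{1,p}_0(\Omega)\Bigr\}.
$$
In this section constants and exponents may also depend on $\Omega$ and ${\rm Lip}(\varphi)$.

\begin{theorem}\label{dir}
There is $\beta>0$ such that, for every medium and every $\e\in(0,1)$, the following holds with probability at least $1-C\exp(-\e^{-c})$. We have
$$
|m_\e-m|\le C\e^\beta,
$$
and for every admissible $u$ with $F_\e(u,\Omega)\le m_\e+\e^d$ there is $v\in\varphi+W^{1,p}_0(\Omega)$ such that
$$
\|u-v\|_{L^p(\Omega)}\le C\e^\beta,\qquad\int_\Omega\fh(Dv)\,dx\le m+C\e^\beta.
$$
\end{theorem}
\begin{proof}
We may suppose that $\e$ is small and, after subtracting a constant and cutting off far from $\Omega$, that $\varphi$ has compact support. Set
$$
U=\Omega/\e,\qquad U_s=\{x:\dist(x,\rr^d\setminus U)>s\},\qquad \psi(x)=\varphi(\e x)/\e.
$$
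We rescale admissible functions in the same way and extend them by $\psi$, so that they equal $\psi$ outside $U_1$. For them $E(u,U)-F_1(u,U)$ is independent of $u$ and is $O(\e^{1-d})$. Let $J(v)=\int_U\fh(Dv)$, with minimizer $v_0$ (extended by $\psi$) and minimum $J_0=\e^{-d}m$.

Choose an integer $S$ comparable to $1/\e$ such that $U$ and the support of $\psi$ lie in the middle half of a lattice cube of side $S$. Regarding that cube as a torus does not affect the law of $E(\cdot,U)$, and we may use $\U_S$ with $M=0$. Since $\Omega$ is Lipschitz, the complement of $U$ fills a fixed fraction of every ball centred in it.

\emph{Step 1: integrability.} There are $q\in(1,2]$ and $K\le C$ such that
$$
\K=\{u\in\U_S:\ u=\psi\hbox{ outside }U,\ G_q(u,Q_S)\le KS^d\}
$$
contains $v_0$, and contains the function $\tilde u$ of Lemma \ref{trunc} whenever $u$ is an admissible almost minimizer in $U_1$. For $v_0$ this is the global Meyers estimate \cite[Ch.~6]{Giu}.

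For $u$ we repeat the proof of Proposition \ref{meyers}. Nothing changes if $Q^{2+r/8}\subset U_1$. Otherwise $u-\psi$ vanishes on a fixed fraction of $Q^{2+r/4}$, so that on this cube \eqref{sob} holds for $u-\psi$ with $b=0$. Lemma \ref{comp} with $v=\psi$ and $\ell=r/4$ then gives \eqref{rh} again. Finally, if $x\notin U_1$ then $u=\psi$ on a unit ball contained in $B_2(x)$, and \eqref{tr1} yields $|u(x)-\bar u(x)|^p\le C\lambda(x)$. So for large $H$ the truncation does not change $u$ outside $U_1$, and $\tilde u$ is admissible.

\emph{Step 2: smoothing.} Set $t=S^{-1/(24d)}$, $L=tS$ and $R=\lfloor S^{1/3}\rfloor$. Let $0\le\eta\le1$ vanish outside $U_1$ and equal $1$ on $U_L$, with ${\rm Lip}(\eta)\le2/L$. For $u\in\K$ define
$$
u_L=u*\varrho_L,\qquad u^\sharp=\psi+\eta(u_L-\psi),\qquad\hbox{where }\varrho_L=L^{-d}\varrho(\cdot/L).
$$
By \eqref{moll}, $\|u(\cdot+y)-u\|_{pq}\le C(1+|y|)$. Hence $\|u-u_L\|_{pq}\le CL$ and $\|Du_L\|_{pq}\le C$. Using \eqref{poi} on a boundedly overlapping family of balls of radius $3L$ centred on $\partial U$, we also get $\int_{U\setminus U_L}|u-\psi|^{pq}\le CL^{pq}S^d$. Therefore
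\begin{equation}\label{sh}
\|u-u^\sharp\|_{pq}\le CL,\qquad\|Du^\sharp\|_{pq}\le C.
\end{equation}
By H\"older's inequality, the strip $U\setminus U_{3L}$ contributes at most $Ct^{1/q'}S^d$ to $J(u^\sharp)$ and to $E(u^\sharp,U)$.

By \eqref{poi} on balls of radius $L$ we have $|Du_L|+L|D^2u_L|\le Ct^{-d/p}$. For a lattice cube $Q\subset U_{2L}$ of side $R$, let $P_Q$ be the first-order Taylor polynomial of $u_L$ at its centre. Then $|DP_Q|^p\le Ct^{-d}$, and on $Q^1$ we have $|u_L-P_Q|\le1$ and $|Du_L-DP_Q|\le1/R$. If $u$ is deterministic, Theorem \ref{main} with $\alpha=1/4$ shows that, with overwhelming probability in $S$, all these cubes satisfy
\begin{equation}\label{cubes}
\Bigl||Q|\,\nu(Q,DP_Q)-\int_Q\fh(Du^\sharp)\,dx\Bigr|\le Ct^{-d}R^{-1/4}|Q|\le CS^{-1/24}|Q|.
\end{equation}
We fix $\beta=1/(24dq')$, so that $t^{1/q'}=S^{-\beta}$.

\emph{Step 3: upper bound.} Take $u=v_0$. In each cube $Q\subset U_{2L}$ of the grid $R\ZZ^d$, replace $v_0^\sharp$ by an almost optimal function for $\nu(Q,DP_Q)$ with boundary values $P_Q$. The result is admissible. The interactions crossing the boundaries of these cubes have increments at most $Ct^{-d/p}$, and total energy at most $Ct^{-d}S^d/R$. By Jensen's inequality $\int_{U_{2L}}\fh(Dv_0^\sharp)\le J_0$. Hence, by \eqref{cubes}, with overwhelming probability
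\begin{equation}\label{dup}
\inf\{E(u,U):u\hbox{ admissible}\}\le J_0+CS^{d-\beta}.
\end{equation}

\emph{Step 4: lower bound.} Let $\K'\subset\K$ be a deterministic Borel set and $a\le C$. We claim that
\begin{equation}\label{claim}
\PP\bigl(\inf\nolimits_{\K'}E(\cdot,U)<aS^d\bigr)\ge e^{-S}\quad\Longrightarrow\quad J(u_*^\sharp)\le aS^d+C_2S^{d-\beta}\ \hbox{ for some }u_*\in\K'.
\end{equation}
Apply Proposition \ref{aver} with $h=\sqrt R$, $A=U$, $A'=U_L$ and $\pi_y=\int_{y+Q_1}\varrho_L$. This is possible since $(S/h)^d\ge S$. Note that $\delta\le CS^{-\beta}$ and $\|\sum_y\pi_y\tau_yu_*-(u_*)_L\|_{pq}\le C$. Since $u_*$ is deterministic, there is a realization of the medium for which \eqref{cubes} holds for $u_*$ and some $w$ satisfies \eqref{av}. In particular $\|w-(u_*)_L\|_p\le C\ell$ and $G(w,U_{2L})\le CS^d$.

For each of the $R^d$ integer translates of the grid $R\ZZ^d$, use \eqref{cut} with $P=P_Q$ in its cubes $Q\subset U_{2L}$. By \eqref{cut2} and averaging over the translates, one of the grids satisfies
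$$
\sum_Q|Q|\,\nu(Q,DP_Q)\le E(w,U_L)+C\frac\ell R\,t^{-d}S^d\le aS^d+CS^{d-\beta}.
$$
Its cubes cover $U_{3L}$ up to a null set. Thus \eqref{cubes} and the estimate on the strip prove \eqref{claim}.

\emph{Step 5: conclusion.} We have $J(u^\sharp)\ge J_0$ for all $u\in\K$. By \eqref{claim} with $\K'=\K$, we get $\inf_\K E(\cdot,U)\ge J_0-2C_2S^{d-\beta}$ with probability at least $1-e^{-S}$. Together with Step 1 and \eqref{dup}, this gives $|m_\e-m|\le C\e^\beta$.

Next, let $aS^d$ exceed the right-hand side of \eqref{dup} by $2$, and set
$$
\K'=\{u\in\K:J(u^\sharp)>aS^d+C_2S^{d-\beta}\}.
$$
By \eqref{claim} and \eqref{dup}, with overwhelming probability $\tilde u\notin\K'$ for every admissible almost minimizer $u$. Then $v=(\tilde u)^\sharp$ satisfies $J(v)\le J_0+CS^{d-\beta}$, and $\|u-v\|_p\le CL$ by Lemma \ref{trunc}, \eqref{moll} and \eqref{sh}. Since $\e L\le C\e^\beta$, scaling back completes the proof.
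\end{proof}

\end{document}
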